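\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\detV}{\operatorname{det}_V}

\begin{document}

\title[Infinitely divisible states are of Poisson type]
{A short proof that infinitely divisible states on finite quantum groups are of Poisson type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of H.~Zhang's theorem that the infinitely divisible states on a finite quantum group are exactly the states of Poisson type. It consists of a variance computation, a compactness argument and the identity $\det e^L=e^{\Tr L}$. The counit, the antipode, the Haar state and Peter--Weyl theory are not needed, so the theorem holds for all finite quantum semigroups and finite quantum hypergroups as well.
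\end{abstract}

\maketitle

\section*{0. Introduction}

A probability measure on a finite group which has convolution roots of every order is a compound Poisson law, started from the uniform measure on a subgroup. This is a theorem of B\"oge \cite{Boge}; see also Schmetterer \cite{Sch}, and \cite{ML,Joh} for measures on semigroups. The dual statement, for positive definite functions under pointwise multiplication, is due to Parthasarathy \cite{Par}.

Zhang \cite[Theorem 4.11]{Zhang} unified the two results. He showed that every infinitely divisible state $\omega$ on a finite quantum group has the form
\[
\omega=e^{-r}\Big(\phi+\sum_{n\geq1}\frac{r^n}{n!}\,v^n\Big),
\]
where $r\geq0$, $\phi$ is an idempotent state, and $v$ is a state with $\phi v=v\phi=v$. His two proofs are the only ones known to us. Both attach a quantum hypergroup to $\phi$, identify its dual, and use the Peter--Weyl theory of that dual to show that invertible states have finite order. This yields a chain of roots of $\omega$ tending to $\phi$. The first proof then compares the logarithms of these roots, and the second estimates their Schatten norms.

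In this note we prove the theorem using only linear algebra and the positivity of states. We keep the outline of Zhang's second proof, which he traces to \cite{Par}: find roots of $\omega$ tending to an idempotent, and show that a root of order $N$ among them is at distance $O(1/N)$ from it. Both steps are done with a determinant. Regard $\omega$ as a matrix. Then $\phi$ can be written down in advance, as the projection onto the range of $\omega$ along its kernel. The roots of $\omega$ have determinants of modulus tending to $1$ on that range, and this forces $\phi$ to be a limit of roots. A root of order $N$ close to $\phi$ splits as $(1-t)\phi+tv$, with $v$ vanishing on the support of $\phi$, and the determinant of $\omega$ then keeps $Nt$ bounded.

The tools have a history. Determinants are standard in the embedding problem for Markov chains, see Kingman \cite{Kin}, Goodman \cite{Goo} and Johansen \cite{Joh}. Denisov \cite{Den} showed that an infinitely divisible quantum channel is an idempotent times an exponential. Wolf and Cirac \cite[Section III]{WC} use the fact that the powers of a channel with unimodular determinant return to the identity, and they bound dissipative generators by $-\log\det$; both ideas reappear below. Our variance computation is a two-sided variant of the one in \cite[Lemma 4.3]{MVD} and \cite[Lemma 3.1]{FS}. For quantum groups, the multiplicativity it expresses is known \cite{SS}, and the resulting splitting corresponds to separating off the counit of the hypergroup in \cite{Zhang}. None of these results is assumed here.

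Section 1 fixes notation and lists three facts about matrices. Section 2 defines Poisson states and proves the splitting. Section 3 constructs the roots and proves the theorem.

\section{Preliminaries}

\subsection{Finite quantum groups and semigroups}

\begin{defn}
A \emph{finite quantum semigroup} $\mathbb{G}=(A,\Delta)$ is a non-zero finite dimensional $C^*$-algebra $A$ with a unital $*$-homomorphism $\Delta:A\to A\otimes A$ satisfying $(\Delta\otimes\iota)\Delta=(\iota\otimes\Delta)\Delta$, where $\iota$ is the identity map. It is a \emph{finite quantum group} if each of $\Delta(A)(1\otimes A)$ and $\Delta(A)(A\otimes1)$ spans $A\otimes A$.
\end{defn}

The spanning condition will play no role, and from now on $\mathbb{G}$ is any finite quantum semigroup. The convolution $\mu\nu:=(\mu\otimes\nu)\Delta$ makes $A^*$ an associative algebra. The set $\mathcal{S}(A)$ of states is compact, convex and closed under convolution. A state $\phi$ is \emph{idempotent} if $\phi^2=\phi$, and a functional $\mu$ is then called \emph{$\phi$-bi-invariant} if $\phi\mu=\mu\phi=\mu$.

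Every state $\phi$ has a \emph{support projection} $p\in A$, namely the range projection of its density matrix. It satisfies $\phi(p)=1$, and $yp=0$ whenever $\phi(y^*y)=0$.

\subsection{Functionals as matrices}

The algebra $A^*$ acts faithfully by left multiplication on its unitization $H$. We put $d:=\dim H$ and identify $A^*$ with a subalgebra of $\End(H)$. If $\phi$ is idempotent and $V=\ran\phi$, then $\mu$ is $\phi$-bi-invariant exactly when it preserves $V$ and vanishes on $\ker\phi$. Such a $\mu$ is therefore determined by its restriction to $V$. We write $\detV$ for the determinant of the restriction to $V$.

We need three elementary facts about operators on a finite dimensional complex vector space.
\begin{enumerate}
\item[(a)] (Fitting's lemma.) If $T\in\End(H)$, the range and the kernel of $T^k$ do not depend on $k\geq d$. They are complementary, and $T$ maps this range bijectively onto itself.
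\item[(b)] We have $|\det e^L|=e^{\re\Tr L}$. For $\|Y\|<1$, the series $\log(I+Y)$ satisfies $e^{\log(I+Y)}=I+Y$, and $\log(I+Y)=Y+O(\|Y\|^2)$ as $Y\to0$.
\item[(c)] If $T\neq I$ has bounded powers, then $\re\Tr(T-I)<0$.
\end{enumerate}
To see (c), note that the eigenvalues of $T$ lie in the closed unit disc. If $\re\Tr(T-I)\geq0$, they all equal $1$. Boundedness of the powers excludes non-trivial Jordan blocks, so $T=I$.

\section{Poisson states}

Let $\phi$ be an idempotent state. It is the unit of the algebra of $\phi$-bi-invariant functionals, and the exponential of this algebra is $\exp_\phi(u):=\phi+\sum_{n\geq1}u^n/n!$.

\begin{defn}\label{def:poisson}
A \emph{Poisson state}, or \emph{state of Poisson type}, is a functional
\[
\exp_\phi\big(r(v-\phi)\big)=e^{-r}\Big(\phi+\sum_{n\geq1}\frac{r^n}{n!}\,v^n\Big),
\]
where $\phi$ is an idempotent state, $v$ is a $\phi$-bi-invariant state and $r\geq0$. The right-hand side shows that it is a state. The set of Poisson states is denoted by $\mathcal{P}(\mathbb{G})$.
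\end{defn}

The following lemma is the only place where the multiplication of $A$ matters.

\begin{lem}\label{lem:split}
Let $\phi$ be an idempotent state with support projection $p$, and let $\nu\neq\phi$ be a $\phi$-bi-invariant state. Then $t:=1-\nu(p)>0$, and
\[
\nu=\phi+t(v-\phi)
\]
for a $\phi$-bi-invariant state $v$ with $v(p)=0$.
\end{lem}

\begin{proof}
Fix $x\geq0$ in $A$, and define $\tilde x\in A$ by $\mu(\tilde x)=(\phi\mu\phi)(x)$ for all $\mu\in A^*$. Every state is non-negative on $\tilde x$, so $\tilde x\geq0$. Put $y:=\tilde x-\phi(x)1$. Then $y=y^*$ and $\phi(y)=0$. Also $(\phi\mu)(y)=\mu(y)=(\mu\phi)(y)$ for all $\mu$, that is,
\[
(\phi\otimes\iota)\Delta(y)=y=(\iota\otimes\phi)\Delta(y).
\]
Hence $\phi\otimes\phi$ takes the value $\phi(y^2)$ on the product of $\Delta(y)$ with $y\otimes1$ or with $1\otimes y$, in either order. It takes the same value on $\Delta(y)^2=\Delta(y^2)$, and the value $2\phi(y^2)$ on $(y\otimes1+1\otimes y)^2$. Therefore
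\begin{equation}\label{eq:variance}
0\leq(\phi\otimes\phi)\big((\Delta(y)-y\otimes1-1\otimes y)^2\big)=(1-4+2)\,\phi(y^2).
\end{equation}
So $\phi(y^2)=0$, which gives $yp=py=0$. In other words $\tilde xp=p\tilde x=\phi(x)p$, and thus
\begin{equation}\label{eq:domination}
\tilde x-\phi(x)p=(1-p)\tilde x(1-p)\geq0.
\end{equation}

Apply $\nu$ to \eqref{eq:domination}. Since $\nu(\tilde x)=\nu(x)$, we find that $\nu-\nu(p)\phi$ is a positive functional. It is $\phi$-bi-invariant, vanishes at $p$, and takes the value $t$ at $1$. It is non-zero because $\nu\neq\phi$. Hence $t>0$, and we take $v:=t^{-1}(\nu-\nu(p)\phi)$.
\end{proof}

\begin{rem}
In \cite[Section 3]{Zhang} the exponents $u=r(v-\phi)$ are also described as the $\phi$-bi-invariant functionals with $u(1)=0$ and $u(a^*a)\geq0$ whenever $\phi(a^*a)=0$. Clearly $r(v-\phi)$ has these properties. Conversely, $\phi$ vanishes on the positive element \eqref{eq:domination}, so applying such a $u$ to it gives $u-u(p)\phi\geq0$. This functional is then $rv$, with $r=-u(p)\geq0$ and $v$ a $\phi$-bi-invariant state. Thus both descriptions give the same set $\mathcal{P}(\mathbb{G})$.
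\end{rem}

\section{Infinitely divisible states}

\begin{defn}
A \emph{root} of order $n\geq1$ of a state $\omega$ is a state $\mu$ with $\mu^n=\omega$. A state with roots of all orders is \emph{infinitely divisible}, and $\mathcal{I}(\mathbb{G})$ denotes the set of such states.
\end{defn}

We first find the idempotent.

\begin{lem}\label{lem:roots}
Let $\omega\in\mathcal{I}(\mathbb{G})$. There is an idempotent state $\phi$ such that every neighbourhood of $\phi$ contains a $\phi$-bi-invariant root of $\omega$.
\end{lem}

\begin{proof}
Put $V:=\ran\omega$ and $W:=\ker\omega$. For each $n\geq d$ choose a root $\mu_n$ of $\omega$ of order $n!$. By (a) applied to $\mu_n$, we have $H=V\oplus W$, $\mu_nV=V$, $\mu_n^dW=0$ and $\detV\omega\neq0$. In particular
\[
|\detV\mu_n|=|\detV\omega|^{1/n!}\to1\qquad(n\to\infty).
\]
Let $\sigma\in\mathcal{S}(A)$ be a cluster point of $(\mu_n)$. Then $\sigma V\subset V$, $\sigma^dW=0$ and $|\detV\sigma|=1$.

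By compactness there are positive integers $k_i$, with $k_{i+1}-k_i\geq d$, such that $\sigma^{k_i}$ converges. The limit is invertible on $V$, since its determinant there has modulus $1$. Consequently the states $\sigma^{k_{i+1}-k_i}$ converge to the identity on $V$, while they vanish on $W$. Their limit $\phi$ is the projection onto $V$ along $W$, so it is an idempotent state.

Let $U$ be an open neighbourhood of $\phi$. Choose $k\geq d$ with $\sigma^k\in U$, and then $n\geq k$ with $\mu_n^k\in U$. The state $\mu_n^k$ is a root of $\omega$ of order $n!/k$. It preserves $V$ and vanishes on $W$, so it is $\phi$-bi-invariant.
\end{proof}

The main theorem follows from the two lemmas.

\begin{thm}\label{thm:main}
For every finite quantum group $\mathbb{G}$, and more generally for every finite quantum semigroup, $\mathcal{P}(\mathbb{G})=\mathcal{I}(\mathbb{G})$.
\end{thm}

\begin{proof}
The Poisson state $\exp_\phi(r(v-\phi))$ has the root $\exp_\phi(\frac rn(v-\phi))$ of order $n$, so $\mathcal{P}(\mathbb{G})\subset\mathcal{I}(\mathbb{G})$.

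Let $\omega\in\mathcal{I}(\mathbb{G})$. Lemma \ref{lem:roots} gives an idempotent state $\phi$, $\phi$-bi-invariant states $\nu_j\to\phi$, and positive integers $N_j$ with $\nu_j^{N_j}=\omega$. In particular $\omega$ is $\phi$-bi-invariant. If some $\nu_j$ equals $\phi$, then $\omega=\phi=\exp_\phi(0)$ and we are done. Otherwise, with $p$ the support projection of $\phi$, Lemma \ref{lem:split} gives $\phi$-bi-invariant states $v_j$ such that
\[
\nu_j=\phi+t_j(v_j-\phi),\qquad v_j(p)=0,\qquad 0<t_j=1-\nu_j(p)\to0.
\]
After passing to a subsequence, $v_j$ converges to a $\phi$-bi-invariant state $v$. Since $v(p)=0$, we have $v\neq\phi$.

Now regard all $\phi$-bi-invariant functionals as operators on $V=\ran\phi$, so that $\phi=I$ and $\exp_\phi$ is the usual exponential. The powers of $v$ are states, hence bounded, and (c) gives $\re\Tr(v-I)<0$. By (b), for large $j$ the operators $X_j:=t_j^{-1}\log\nu_j$ are defined, and
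\begin{equation}\label{eq:log}
\omega=e^{N_jt_jX_j},\qquad X_j=v_j-I+O(t_j)\longrightarrow v-I.
\end{equation}
Taking determinants, $\log|\detV\omega|=N_jt_j\re\Tr X_j$. It follows that the positive numbers $N_jt_j$ converge to the finite limit
\[
r:=\frac{\log|\detV\omega|}{\re\Tr(v-I)}\geq0.
\]
Letting $j\to\infty$ in \eqref{eq:log}, we obtain $\omega=\exp_\phi(r(v-\phi))$.
\end{proof}

\begin{rem}
The theorem remains true if $\Delta$ is only a unital positive coassociative linear map, which covers finite quantum hypergroups. Indeed, convolutions of states are still states, and multiplicativity of $\Delta$ entered only through $\Delta(y)^2=\Delta(y^2)$. Kadison's inequality \cite{Kad} says that $\Delta(y)^2\leq\Delta(y^2)$ for every unital positive map $\Delta$ between $C^*$-algebras and every self-adjoint $y$. It turns the equality in \eqref{eq:variance} into ``$\leq$'', which still gives $\phi(y^2)=0$.
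\end{rem}

\begin{thebibliography}{MVD98}

\bibitem[B\"og59]{Boge}
W.~B\"oge.
\newblock \"Uber die Charakterisierung unendlich teilbarer Wahrscheinlichkeitsverteilungen.
\newblock {\em J. Reine Angew. Math.}, 201:150--156, 1959.

\bibitem[Den88]{Den}
L.~V. Denisov.
\newblock Infinitely divisible Markov mappings in quantum probability theory.
\newblock {\em Theory Probab. Appl.}, 33:392--395, 1988.

\bibitem[FS09]{FS}
U.~Franz and A.~Skalski.
\newblock A new characterisation of idempotent states on finite and compact quantum groups.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 347:991--996, 2009.

\bibitem[Goo70]{Goo}
G.~S. Goodman.
\newblock An intrinsic time for non-stationary finite Markov chains.
\newblock {\em Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 16:165--180, 1970.

\bibitem[Joh73]{Joh}
S.~Johansen.
\newblock A central limit theorem for finite semigroups and its application to the imbedding problem for finite state Markov chains.
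\newblock {\em Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 26:171--190, 1973.

\bibitem[Kad52]{Kad}
R.~V. Kadison.
\newblock A generalized Schwarz inequality and algebraic invariants for operator algebras.
\newblock {\em Ann. of Math. (2)}, 56:494--503, 1952.

\bibitem[Kin62]{Kin}
J.~F.~C. Kingman.
\newblock The imbedding problem for finite Markov chains.
\newblock {\em Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 1:14--24, 1962.

\bibitem[ML65]{ML}
P.~Martin-L\"of.
\newblock Probability theory on discrete semigroups.
\newblock {\em Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 4:78--102, 1965.

\bibitem[MVD98]{MVD}
A.~Maes and A.~Van~Daele.
\newblock Notes on compact quantum groups.
\newblock {\em Nieuw Arch. Wisk. (4)}, 16:73--112, 1998.

\bibitem[Par70]{Par}
K.~R. Parthasarathy.
\newblock Infinitely divisible representations and positive definite functions on a compact group.
\newblock {\em Comm. Math. Phys.}, 16:148--156, 1970.

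\bibitem[Sch72]{Sch}
L.~Schmetterer.
\newblock On Poisson laws and related questions.
\newblock In {\em Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol.~II}, pages 169--185, 1972.

\bibitem[SS12]{SS}
P.~Salmi and A.~Skalski.
\newblock Idempotent states on locally compact quantum groups.
\newblock {\em Q. J. Math.}, 63:1009--1032, 2012.

\bibitem[WC08]{WC}
M.~M. Wolf and J.~I. Cirac.
\newblock Dividing quantum channels.
\newblock {\em Comm. Math. Phys.}, 279:147--168, 2008.

\bibitem[Zha18]{Zhang}
H.~Zhang.
\newblock Infinitely divisible states on finite quantum groups.
\newblock arXiv:1809.04417, 2018.

\end{thebibliography}

\end{document}
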